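# Degree-Four Bottleneck Spanning Trees in the Euclidean Plane: The Ratio Is 2 sin 36°

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much the longest edge of a spanning tree on a finite planar point set must grow when every vertex may have at most four neighbors. The worst-case factor, denoted $\beta_4$, was known to lie between $2\sin 36^\circ\approx 1.1756$ and $\sqrt2$ (Biniaz, SODA 2020). We prove that $\beta_4=2\sin 36^\circ$, so the center and the vertices of a regular pentagon form a worst instance. The proof is constructive and improves the approximation ratio for the Euclidean bottleneck degree-4 spanning tree problem from $\sqrt2$ to $2\sin36^\circ$. For degree three the analogous star is not a worst instance: we raise the lower bound on $\beta_3$ from $\sqrt2$ to $(3+\sqrt{33})/6>1.457$.

## 1 Introduction

This paper concerns spanning trees that have both short edges and small degrees. Let $P$ be a finite set of at least two points in the Euclidean plane. The *bottleneck* of a spanning tree on $P$ is the length of its longest edge. Let $\mathrm{bn}(P)$ be the smallest bottleneck of a spanning tree, and let $\mathrm{bn}_\Delta(P)$ be the smallest bottleneck of a spanning tree with maximum degree at most $\Delta$. The *bottleneck degree-$\Delta$ ratio* is
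$$\beta_\Delta=\sup_P\ \mathrm{bn}_\Delta(P)/\mathrm{bn}(P).$$

A minimum spanning tree (MST) has the smallest bottleneck [4], and some MST has maximum degree at most five [13]. Hence $\beta_\Delta=1$ for $\Delta\ge5$. For $\Delta=4$, the regular pentagon with its center gives $\beta_4\ge 2\sin36^\circ$.

A matching upper bound looks close at hand. A vertex of degree five has two neighbors at an angle of at most $72^\circ$, and one of them can be reconnected to the other. However, the receiving neighbor may already have degree four. Its edges may meet at right angles, and repairing it in the same way then costs a factor of $\sqrt2$. Andersen and Ras [1] proved $\beta_4\le\sqrt3$. Biniaz [3] proved $\beta_4\le\sqrt2$ and observed that his induction hypothesis cannot give less. To our knowledge, this is the best previous bound.

**Our contribution.** We close the gap for $\Delta=4$. We process an MST from the leaves upward and record which vertices can take additional edges. If no repair is possible at a vertex, then its descendants occupy a wide angle around it. We show that a failure of the algorithm would require more than $360^\circ$ around a single vertex.

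The main difficulty is that MST edges may have very different lengths. We handle it with an inequality for the angle sum along an arbitrary MST path (Lemma 4), in which only the lengths of the two end edges appear.

We also show that $\beta_3\ge(3+\sqrt{33})/6$ (Proposition 10); the previous bounds were $\sqrt2\le\beta_3\le\sqrt3$ [3]. Our main result is the following.

**Theorem 1.** *Given $P$, one can compute in polynomial time a spanning tree with maximum degree at most four and bottleneck at most $2\sin36^\circ\cdot\mathrm{bn}(P)$. Consequently, $\beta_4=2\sin36^\circ$.*

**Related work.** The closest work is that of Biniaz [3]. From it we take the recursion on a subtree together with its parent, where the parent may be joined to a vertex other than the root of the subtree. Reconnecting a vertex to a sibling also underlies the constructions of Khuller et al. [12], Fekete et al. [7], and Chan [5].

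Angelini et al. [2] bounded the two angles on one side of a three-edge MST path, and Biniaz [3] deduced that they sum to at least $150^\circ$. Lemma 4 is a length-sensitive inequality of this kind for paths with any number of edges. Its proof uses the chord-direction function from Hopf's proof of the turning tangent theorem [10].

Dobrev et al. [6] obtained the factor $2\sin36^\circ$ for strongly connected digraphs of out-degree four, which model sensors with four directional antennas. Theorem 1 achieves the same range with all connections bidirectional.

Minimizing the total length is NP-hard for degree three [14] and for degree four [8]. Bounds on the corresponding length ratios appear in [5, 11, 12], and recently in [9] for arbitrary dimension. Minimizing the bottleneck is NP-hard for degree three, while its complexity for degree four was left open in [1]. We do not resolve that question.

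**Paper outline.** Section 2 fixes notation, recalls the pentagon instance, and states two geometric lemmas. Section 3 gives the construction and proves Theorem 1. Section 4 treats degree three, and Section 5 lists open questions. Statements marked with ⋆ are proved in the appendix.

## 2 Preliminaries

Angles are measured in degrees, and we drop the degree sign. Let $\tau=2\sin36=1.17557\ldots$. Two points are *near* if their distance is at most $\tau$, and *far* otherwise. Two sets are far if every point of one is far from every point of the other. A tree is *good* if its maximum degree is at most four and each of its edges joins near points.

Since $\mathrm{bn}(P)\le\mathrm{bn}_4(P)$, Theorem 1 gives a $\tau$-approximation for the following problem.

> **Euclidean Bottleneck Degree-4 Spanning Tree**
> **Input:** A finite set $P\subset\mathbb R^2$.
> **Task:** Find a spanning tree on $P$ with maximum degree at most four and minimum bottleneck.

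The lower bound in Theorem 1 is the following known instance [3].

**Example 2.** Let $P$ consist of the center and the vertices of a regular pentagon with circumradius $1$. Then $\mathrm{bn}(P)=1$. A spanning tree with maximum degree at most four must join two pentagon vertices, so $\mathrm{bn}_4(P)\ge\tau$.

From now on, we scale $P$ so that $\mathrm{bn}(P)=1$. We fix an MST $M$ with maximum degree at most five, which can be found in polynomial time [13]. We use three standard properties:

- The edges of $M$ have length at most $1$, and two edges meet only at a common endpoint.
- The distance between the ends of a path in $M$ is at least the length of every edge on that path.
- Consequently, adjacent edges of $M$ form an angle of at least $60$.

Let $\kappa=180/(\pi\sqrt3)=33.079\ldots$. For $0<t\le1$ define
$$E(t)=-\kappa\ln t,\qquad e(t)=\arccos(t/2)-60.$$
Differentiation shows that $\arccos(t/2)+\kappa\ln t$ increases on $(0,1]$ and decreases on $[1,2]$. Hence $0\le e\le E$, the function $E-e$ is decreasing, and
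$$\arccos(t/2)\le60-\kappa\ln t\qquad(0<t\le2).\tag{1}$$

Suppose that a vertex $v$ of $M$ is fixed. For neighbors $x,y$ of $v$, let $\angle(x,y)\in(0,360)$ be the counterclockwise angle at $v$ from $x$ to $y$. We write $E_x=E(|vx|)$ and $e_x=e(|vx|)$.

**Lemma 3 (⋆).** *Let $x,y$ be distinct neighbors of $v$ in $M$.*

1. *Both $\angle(x,y)$ and $\angle(y,x)$ are at least $60+e_x-E_y$.*
2. *If $x$ and $y$ are far, then $\angle(x,y)>72+E_x+E_y$.*
3. *If $x$ and $y$ are far, then $E_x+E_y<57.6$, $\ e_x+e_y<26.4$, and $E_x-e_x<33$. Moreover, $\min\{E_x,E_y\}\le6$ or $E_x+E_y<42$.*

The second lemma says that a path in $M$ turns by at most $60$ per edge, up to a correction for short end edges.

**Lemma 4 (⋆).** *Let $v_0,\dots,v_m$ be a path in $M$ with $m\ge3$, whose end edges have lengths $\rho$ and $\rho'$. Let $\theta_i$ be the counterclockwise angle at $v_i$ from $v_{i-1}$ to $v_{i+1}$. Then*
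$$\sum_{i=1}^{m-1}\theta_i\ \ge\ 120(m-1)-60-E(\rho)-E(\rho').$$
*If $v_0$ and $v_m$ are far, the right-hand side can be increased by $10$. If $m=3$, both statements hold with $e$ in place of $E$.*

## 3 The tight bound for $\Delta=4$

By Example 2, it suffices to construct a good tree on $P$. Root $M$ at a leaf. A non-root vertex $v$ has a parent $p(v)$ and at most four children. We order the children $c$ by increasing $\angle(p(v),c)$. Let $V_v$ consist of $v$ and its descendants.

We call $v$ *attachable* if some good tree on $V_v$ has a vertex of degree at most three that is near $p(v)$. Our goal is to show that the only child of the root is attachable.

### 3.1 The construction

**The idea.** We give every non-root vertex $v$ one of three types. A *light* vertex needs at most two edges inside $V_v$, so it can take over the subtree of a sibling. A *medium* vertex needs at most three and can still be joined to its parent. A *heavy* vertex keeps all four children, so its parent may have to be joined to another vertex of $V_v$. We therefore also maintain a set $F(v)\subseteq V_v\setminus\{v\}$ of *free* vertices, each of which can take one more edge.

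**Ports, links, and types.** The definitions proceed from the leaves upward. The only *port* of a light or medium vertex is the vertex itself. The ports of a heavy vertex $y$ are the elements of $F(y)$. Two siblings are *linked* if one of them is light and near a port of the other. A vertex $v$ is

- *light* if it has at most two children, or three children with a link, or four children whose links include two disjoint links or a triangle;
- *heavy* if it has four children and no link among them;
- *medium* otherwise.

Thus a medium vertex has three children without links, or four children whose links form a star. In the second case we fix a center of the star, choosing a light end if the star is a single link. If the center is light, we call it *reserved*. If it is not light, it is linked to at least two light siblings.

**Free vertices.** If $v$ is light, let $F(v)=\emptyset$. Otherwise, $F(v)$ consists of the light children of $v$ that are not reserved, together with the sets $F(y)$ of all medium children $y$.

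**The trees.** The next lemma builds the trees that the types promise.

**Lemma 5.** *Suppose that all proper descendants of $v$ are attachable.*

1. *If $v$ is light, some good tree on $V_v$ has $\deg v\le2$.*
2. *If $v$ is medium, some good tree on $V_v$ has $\deg v\le3$. For any given $z\in F(v)$, we can additionally ensure $\deg z\le3$.*
3. *If $v$ is heavy and $z\in F(v)$, some good tree on $V_v$ has $\deg z\le3$.*

*In particular, $v$ is attachable if it is light or medium.*

*Proof.* We use induction and two operations. To *attach* a child $y$, take a good tree on $V_y$ and join $v$ to a near vertex of degree at most three; if $y$ is light or medium, this vertex is $y$. To *use a link*, join its light end $x$, the *receiver*, to the near port of the other end $y$, and do not attach $y$. By induction, that port has degree at most three in some good tree on $V_y$.

For Statement 1, first suppose that there is no triangle of links. Use no link, one link, or two disjoint links, as the definition provides, and attach the at most two remaining children. If there is a triangle, two of its corners $x,x'$ are light. Add the edge $xx'$, use the link from $x$ to the third corner, and attach $x'$ and the fourth child. Each of $x,x'$ gains two edges.

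For Statements 2 and 3, attach all children if $v$ is heavy or has three children. Otherwise, use one link and attach the other three children. As the receiver, take the reserved child if there is one, and otherwise a light child different from $z$. If $z$ is a light child, it gains only one edge. If $z\in F(y)$ for a medium child $y$, take the tree on $V_y$ that Statement 2 provides for $z$; its only new edge is at $y$. ∎

**Attaching a heavy vertex.** Let $v$ be heavy, and suppose that its proper descendants are attachable. We try two moves.

- **Move 1.** If some $z\in F(v)$ is near $p(v)$, take the tree from Lemma 5(3).
- **Move 2.** Suppose that $x$ is a medium child, $y$ is another child, and some $z\in F(x)$ is near a vertex $w$ that is a port of $y$ or lies in $F(y)$. Take a good tree on $V_x$ with $\deg x,\deg z\le3$ and a good tree on $V_y$ with $\deg w\le3$. Add $zw$ and attach the three children other than $y$. Then $\deg v=3$.

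Either move shows that $v$ is attachable. It remains to prove that one of them always applies.

### 3.2 The correctness proof

We first introduce a measure for the angle that a subtree occupies. A *tail* of a non-light vertex $v$ is a downward path $v=x_0,x_1,\dots,x_k$ in $M$ with $k\ge1$. It is *short* if $k=1$. Put $x_{-1}=p(v)$, and let $\alpha_i$ be the counterclockwise angle at $x_i$ from $x_{i-1}$ to $x_{i+1}$. The *left weight* of the tail is
$$\sum_{i=0}^{k-1}(\alpha_i-120)+E(|x_{k-1}x_k|)-\begin{cases}10&\text{if }x_k\in F(v),\\0&\text{otherwise.}\end{cases}$$
Its *right weight* is defined in the same way, with $360-\alpha_i$ in place of $\alpha_i$.

A *frame* of $v$ consists of a left tail, whose left weight we denote by $\ell(v)$, and a right tail, whose right weight we denote by $r(v)$. Let $\sigma(v)=\ell(v)+r(v)$. The smaller $\sigma(v)$ is, the more the subtree crowds the neighbors of $p(v)$. Reflecting the plane exchanges left and right and preserves types, links, and free vertices.

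**Observation 6.** *Let $y$ be a non-light child of $v$ with a frame.*

1. *Every other neighbor $z$ of $v$ satisfies*
$$\angle(z,y)\ge50-E_z-\ell(y)\qquad\text{and}\qquad\angle(y,z)\ge50-E_z-r(y).$$
*If $z$ is far from $F(y)$, then $50$ can be replaced by $60$. If the tail concerned is short, then $E_z$ can be replaced by $e_z$.*
2. *Every other non-light child $x$ with a frame satisfies*
$$\angle(x,y)\ge40-r(x)-\ell(y).$$
*If $F(x)$ and $F(y)$ are far, then $40$ can be replaced by $50$.*

*Proof.* For the first inequality, apply Lemma 4 to the path that runs from $z$ through $v$ and down the left tail of $y$. This gives the constant $60$, reduced by $10$ if the tail ends in $F(y)$. If that end is far from $z$, Lemma 4 returns the $10$. If the tail is short, then $m=3$. The second inequality is symmetric.

For Statement 2, go up the right tail of $x$, through $v$, and down the left tail of $y$. Each free end costs $10$. If both ends are free and far from each other, Lemma 4 returns $10$. ∎

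The next two lemmas show that non-light vertices have frames of small weight. We prove them by a joint induction, so all non-light children are assumed to carry the frames that the lemmas provide.

**Lemma 7.** *Every medium vertex $v$ has a frame with $\sigma(v)<-40$ in which the left tail is short or $\sigma(v)<-51$. The same holds with "right" in place of "left".*

**Lemma 8.** *Every heavy vertex $v$ has a frame of one of the following kinds:*

- *(I) $\sigma(v)<-124$;*
- *(II) $\sigma(v)<-104$, and both tails are short.*

*Moreover, if $v$ has a heavy child, then at most one child of $v$ is light.*

**Building a frame.** Choose two children $x,y$ of $v$, with $x$ before $y$. The left tail of $v$ goes to $x$ and then either *stops* or *extends* along the left tail of $x$. We define its *cost* as follows:

- Stopping costs $E_x-10$ if $x\in F(v)$, and $E_x$ otherwise.
- Extending costs $\ell(x)$ if $x$ is medium, and $\ell(x)+10$ if $x$ is heavy.

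Treat the right tail and $y$ in the same way, and let $S$ be $\angle(x,y)$ minus the two costs. Recall that $F(x)\subseteq F(v)$ for medium $x$, and that $\angle(p(v),x)+\angle(y,p(v))=360-\angle(x,y)$. Hence
$$\sigma(v)\le120-S.$$

Adding inequalities from Observation 6 and Lemma 3(2) gives three patterns that we use repeatedly. In them, a medium child contributes more than $40$, and a heavy child contributes more than $104-10=94$.

- **(P1)** Given two non-light children, at least one of them heavy, extend both. Then $S>40+40+94=174$.
- **(P2)** Given three non-light children, extend the outer two. Then $S>2\cdot40+3\cdot40=200$, and $S>254$ if one of the three is heavy.
- **(P3)** Given a non-light child $z$ and far children $x,y$, in the order $z,x,y$ or $y,x,z$, extend $z$ and stop at $y$. The terms $E_x$ and $E_y$ cancel, so $S>50+40+72=162$, and $S>172$ if $y\in F(v)$.

We need two more facts. First, a light child is far from every light or medium sibling to which it is not linked. Second, let $h$ be a heavy child, and let $x,z$ be light children that are not linked to $h$. They are far from $F(h)$, so Observation 6(1) gives
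$$\angle(x,h)+\angle(h,z)>\begin{cases}244-E_x-E_z&\text{if the frame of $h$ is of kind (I)},\\224-e_x-e_z&\text{if it is of kind (II)}.\end{cases}\tag{2}$$

*Proof of Lemma 7.* By symmetry, we prove only the statement for the left tail. It suffices to obtain $S>171$, or $S>160$ with a short left tail. We are therefore done in each of the following situations:

- (P1) or (P2) applies.
- A non-light child comes after two far children, by (P3).
- A non-light child comes before two far children, of which the last is in $F(v)$, again by (P3).

Assume that none of these occurs. Then at most two children are non-light, and if there are two, both are medium.

First suppose that $v$ has four children and the center $z$ of the star is not light. The other three children are pairwise unlinked, at least two are light, and none is heavy. Hence they are pairwise far. At most one of them precedes $z$, so the last two children come after $z$. If the last child is light, it lies in $F(v)$, and the third situation occurs. If it is medium, it comes after two light children, and the second situation occurs. Both are excluded.

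So either $v$ has three children, or it has three children besides a reserved one. Call them $x_1,x_2,x_3$, in order. They are pairwise unlinked, and the light ones lie in $F(v)$.

If $x_3$ were not light, then $x_1,x_2$ would be far, which is excluded. Hence $x_3$ is light. If $x_1$ were not light, then $x_2,x_3$ would be far, which is also excluded. So $x_1$ and $x_3$ are light and far. Write $E_i=E_{x_i}$ and $e_i=e_{x_i}$.

**Case 1: $x_2$ is not heavy.** It is far from $x_1$ and $x_3$. Stopping at $x_1$ and $x_3$ gives $S>144+20=164$.

**Case 2: $x_2$ is heavy of kind (II).** Stop at $x_1$ and $x_3$. By (2) and Lemma 3(3),
$$S>244-(e_1+e_3)-(E_1+E_3)>160.$$

**Case 3: $x_2$ is heavy of kind (I).** If $E_1+E_3<42$, stop at $x_1$ and $x_3$. By (2), we get $S>264-2(E_1+E_3)>180$. Otherwise, Lemma 3(3) gives $i\in\{1,3\}$ with $E_i\le6$. Extend $x_2$ and stop at $x_i$. Since $x_i$ is far from $F(x_2)$,
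$$S>(60-E_i)+124-10-(E_i-10)\ge172.$$

Each case gives the required bound. ∎

*Proof of Lemma 8.* The four children of $v$ are pairwise unlinked, and the light ones lie in $F(v)$. We need $S>244$, or $S>224$ with two short tails.

**Case 1: some child $h$ is heavy.** If at least three children are non-light, (P2) gives $S>254$. We show that the alternative is impossible, which also proves the last assertion of the lemma.

Suppose that at most two children are non-light, and let the cyclic order of the children be $h,x,y,z$. The four angles between them sum to $360$.

- Suppose that $x,z$ are light and $y$ is not heavy. The two angles next to $y$ total more than $144+E_x+E_z$. By (2), the two angles next to $h$ total more than $224-E_x-E_z$. The sum exceeds $368$.
- Suppose that $x,z$ are light and $y$ is heavy. By (2) and Lemma 3(3), the two angles next to each of $h,y$ total more than $186$. The sum exceeds $372$.
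- Otherwise, by symmetry, $x$ is non-light and $y,z$ are light. Then
$$\angle(z,h)\ge60-E_z-\ell(h),\qquad\angle(h,x)\ge40-r(h)-\ell(x),$$
$$\angle(x,y)\ge50-E_y-r(x),\qquad\angle(y,z)>72+E_y+E_z.$$
The sum exceeds $222+104+40=366$.

**Case 2: no child is heavy.** Let the children be $c_1,\dots,c_4$. Any two of them are far unless both are medium.

If $c_1$ and $c_4$ are light, stop at both. This gives $S>72+60+72+20=224$ with two short tails.

Otherwise, by symmetry, $c_1$ is medium. Extend $c_1$. Extend $c_4$ if it is medium, and stop at $c_4$ if it is light. The table lists the constants from the three consecutive angles, followed by the contributions of the frames and of a free end. All terms $E_{c_i}$ cancel.

| $c_2,c_3$ | $c_4$ | frames used | $S$ exceeds |
|---|---|---|---|
| far | light | $c_1$ | $(50+72+72)+40+10=244$ |
| far | medium | $c_1,c_4$ | $(50+72+50)+80=252$ |
| both medium | light | $c_1,c_2$ | $(40+50+72)+80+10=252$ |
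| both medium | medium | all four | $(40+40+40)+160=280$ |

In every row we obtain a frame of kind (I). ∎

We can now show that the construction never gets stuck.

**Lemma 9.** *At every heavy vertex $v$, Move 1 or Move 2 applies.*

*Proof.* Suppose that neither applies, and let $p=p(v)$. Then $p$ is far from all light children and from $F(x)$ for every medium child $x$. Also, for every medium child $x$, the set $F(x)$ is far from all other light or medium children $y$ and from their sets $F(y)$. Hence Observation 6 holds with the following improved constants:

- $60$ between a medium child and any of $p$, a light child, or another medium child;
- $60$ between a heavy child and a light child;
- $50$ between the frames of two medium children.

In each case below, we find that the angles around $v$ sum to more than $360$.

**Case 1: some child is heavy.** By Lemma 8, at most one child is light. We ignore $p$.

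If no child is light, the sum exceeds $4\cdot40+104+3\cdot40=384$. If two children are heavy, the angles between them and a third non-light child sum to more than $3\cdot40+208+40=368$.

Otherwise there are one light, one heavy, and two medium children. Up to reflection, their cyclic order is $y,x,x',z$ with $y$ light and $z$ medium. Then
$$\angle(y,x)\ge60-E_y-\ell(x),\qquad\angle(x,x')\ge40-r(x)-\ell(x'),$$
$$\angle(x',z)\ge50-E_z-r(x'),\qquad\angle(z,y)>72+E_y+E_z.$$
The sum exceeds $222+104+40=366$.

**Case 2: all four children are medium.** Ignoring $p$, the sum exceeds $4\cdot50+4\cdot40=360$.

In the remaining cases no child is heavy and some child is light. Let the children be $c_1,\dots,c_4$, and write $E_i=E_{c_i}$. Put $g_0=\angle(p,c_1)$, $\ g_i=\angle(c_i,c_{i+1})$ for $1\le i\le3$, and $g_4=\angle(c_4,p)$.

**Case 3: $c_1$ or $c_4$ is light.** By symmetry, let $c_4$ be light. It is far from $c_3$ and from $p$, so $g_3+g_4>144+E_3+E_p$. It suffices to show that $g_0+g_1+g_2>216-E_p-E_3$. This follows from the table.

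| $c_1$ | $c_2,c_3$ | frames used | $g_0+g_1+g_2$ exceeds |
|---|---|---|---|
| light | far | none | $72+72+72$ |
| light | both medium | $c_2$ | $(72+60+60)+40-E_3$ |
| medium | far | $c_1$ | $(60+60+72)+40-E_p$ |
| medium | both medium | $c_1,c_2$ | $(60+50+60)+80-E_p-E_3$ |

**Case 4: $c_1$ and $c_4$ are medium.** By symmetry, let $c_3$ be light. Lemma 3 gives $g_3>72+E_3+E_4$ and $g_4\ge60+e_p-E_4$. Thus
$$g_3+g_4>132+E_3+e_p.\tag{3}$$

*Case 4.1: $c_2$ is medium.* Take the frame of $c_1$ from the "left" version of Lemma 7. Let $L=e_p$ if its left tail is short, and $L=E_p$ otherwise. Then
$$g_0\ge60-L-\ell(c_1),\qquad g_1\ge50-r(c_1)-\ell(c_2),\qquad g_2\ge60-E_3-r(c_2).$$
Together with (3) and $\sigma(c_2)<-40$, the sum exceeds $342+e_p-L-\sigma(c_1)$.

If the tail is short, this is more than $382$. Otherwise $\sigma(c_1)<-51$. Since $p$ is far from $c_3$, Lemma 3(3) gives $E_p-e_p<33$. So the sum exceeds $342-33+51=360$.

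*Case 4.2: $c_2$ is light.* Add (3), its mirror image, and $g_2>72+E_2+E_3$. The sum exceeds $336+2e_p$, so $e_p<12$. This means $|vp|>2\cos72>0.618$, and hence $E_p<16$. The frames of $c_1$ and $c_4$ give
$$g_0+g_1>160-E_p-E_2,\qquad g_3+g_4>160-E_p-E_3.$$
Adding the bound on $g_2$, the sum exceeds $392-2E_p>360$. ∎

*Proof of Theorem 1.* By Lemmas 5 and 9 and induction, every non-root vertex is attachable. Attaching the child of the root yields a good tree on $P$.

The types, links, and free sets are determined by comparing distances with $\tau$. For each $v$ we store one tree witnessing attachability, and the at most $|F(v)|+1$ trees from Lemma 5. Each is assembled from stored trees of the children. Frames are needed only in the analysis. Hence the running time is polynomial. Example 2 supplies the matching lower bound. ∎

## 4 A lower bound for $\Delta=3$

The previous lower bound $\beta_3\ge\sqrt2$ comes from a square and its center [3]. In contrast to degree four, this star is not a worst instance.

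**Proposition 10.** $\beta_3\ge(3+\sqrt{33})/6>1.457$.

*Proof.* Let $\varphi=\arcsin(1/\sqrt{12})$ and $\mu=(3+\sqrt{33})/6=\cos\varphi+\tfrac12$. Take an equilateral triangle with side length $1$. Give each corner two *satellites* at distance $1$, at angles $\pm(30+\varphi)$ from the direction that points away from the centroid. The resulting nine points have $\mathrm{bn}(P)=1$.

The six satellites lie on a circle around the centroid. Consecutive satellites of the same corner are at distance $2\sin(30+\varphi)=\mu$. Consecutive satellites of different corners are at distance $1+2\cos(60+\varphi)=\mu$. The distance from a satellite to a corner other than its own is at least $2\sin(60-\varphi/2)>1.56$.

In a spanning tree with bottleneck less than $\mu$, every satellite is therefore a leaf joined to its own corner. The corners then form a path, whose middle vertex has degree four. ∎

## 5 Conclusion and Outlook

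We proved that a degree bound of four increases the bottleneck of a planar point set by a factor of at most $2\sin36^\circ$, and this factor is optimal. Any better approximation ratio must therefore be measured against a stronger lower bound than $\mathrm{bn}(P)$.

Two questions remain. The first is whether $\mathrm{bn}_4(P)$ can be computed exactly in polynomial time [1]. The second is the value of $\beta_3$, which now lies between $(3+\sqrt{33})/6$ and $\sqrt3$. The main inequality of Lemma 4 does not depend on the degree bound and may be useful there.

## References

1. P. J. Andersen and C. J. Ras. Minimum bottleneck spanning trees with degree bounds. *Networks* 68(4):302–314, 2016.
2. P. Angelini, T. Bruckdorfer, M. Chiesa, F. Frati, M. Kaufmann, and C. Squarcella. On the area requirements of Euclidean minimum spanning trees. *Computational Geometry* 47(2), 2014.
3. A. Biniaz. Euclidean bottleneck bounded-degree spanning tree ratios. *SODA 2020*, 826–836. arXiv:1911.08529.
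4. P. M. Camerini. The min-max spanning tree problem and some extensions. *Information Processing Letters* 7(1), 1978.
5. T. M. Chan. Euclidean bounded-degree spanning tree ratios. *Discrete & Computational Geometry* 32(2):177–194, 2004.
6. S. Dobrev, E. Kranakis, D. Krizanc, J. Opatrny, O. Morales Ponce, and L. Stacho. Strong connectivity in sensor networks with given number of directional antennae of bounded angle. *Discrete Mathematics, Algorithms and Applications* 4(3), 2012.
7. S. P. Fekete, S. Khuller, M. Klemmstein, B. Raghavachari, and N. Young. A network-flow technique for finding low-weight bounded-degree spanning trees. *Journal of Algorithms* 24(2), 1997.
8. A. Francke and M. Hoffmann. The Euclidean degree-4 minimum spanning tree problem is NP-hard. *SoCG 2009*.
9. W. Han, D. Ismailescu, and G. Kim. Degree-three Euclidean spanning trees within a factor of 1.514 of the minimum. arXiv:2611.23703, 2026.
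10. H. Hopf. Über die Drehung der Tangenten und Sehnen ebener Kurven. *Compositio Mathematica* 2:50–62, 1935.
11. R. Jothi and B. Raghavachari. Degree-bounded minimum spanning trees. *Discrete Applied Mathematics* 157(5), 2009.
12. S. Khuller, B. Raghavachari, and N. Young. Low-degree spanning trees of small weight. *SIAM Journal on Computing* 25(2):355–368, 1996.
13. C. Monma and S. Suri. Transitions in geometric minimum spanning trees. *Discrete & Computational Geometry* 8, 1992.
14. C. H. Papadimitriou and U. V. Vazirani. On two geometric problems related to the travelling salesman problem. *Journal of Algorithms* 5(2):231–246, 1984.

## Appendix

## A Additional Material for Section 2

For a triangle with sides $t,q,s$, let $h(t,q,s)$ be the angle opposite $s$. Let $\omega$ be the angle opposite $q$, and let $H\le t$ be the altitude onto the side $s$. With $h$ in radians, the law of cosines gives
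$$\frac{\partial h}{\partial t}=-\frac{\cot\omega}{t},\qquad\frac{\partial h}{\partial s}=\frac1H.\tag{4}$$
Degenerate triangles are covered by continuity.

### A.1 Proof of Lemma 3

Let $t=|vx|$ and $q=|vy|$.

**Statement 1.** If $q\le t$, then $E_y\ge E_x\ge e_x$, and the bound $60$ suffices. Otherwise, $|xy|\ge q$ shows that both angles are at least $60+e(t/q)$. Since $E-e$ is decreasing,
$$e(t/q)\ge e(t)-E(t)+E(t/q)=e_x-E_y.$$

**Statement 2.** The angle exceeds $h(t,q,\tau)$. Increase first $t$ and then $q$ to $1$. Throughout, an angle opposite one of these two sides is acute and has sine at most $1/\tau<\sqrt3/2$. Its cotangent therefore exceeds $1/\sqrt3$. By (4),
$$h(t,q,\tau)\ge h(1,1,\tau)+E(t)+E(q)=72+E_x+E_y.$$

**Statement 3.** We have $t+q>\tau$, so $tq\ge t+q-1>\tau-1$. Hence $E_x+E_y<E(\tau-1)<57.6$. Since $t>\tau-1$, we also get $E_x-e_x<E(\tau-1)-e(\tau-1)<33$.

Next, $e(t)=30-\arcsin(t/2)\le30-90t/\pi$. Thus $e_x+e_y<60-90\tau/\pi<26.4$.

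Finally, if $E_x,E_y>6$, then $t,q<0.835$. It follows that $tq>0.835(\tau-0.835)>0.284$, and $E_x+E_y<42$. ∎

### A.2 Proof of Lemma 4

Let $a=v_0$, $b=v_m$, $d=|ab|$, and $\Phi(R)=\kappa|\ln R|$. We begin with two claims.

**Claim 11.** *If $0<R\le R'\le q$ and $q-R\le s\le q$, then*
$$h(R,q,s)-h(R',q,s)\le e(R/R')\le\kappa\ln(R'/R).$$

*Proof.* For $R\le t\le R'$, the expression $\cos\omega=(t^2+s^2-q^2)/(2ts)$ increases with $s$. Hence $\cos\omega\le t/(2q)\le t/(2R')$. By (4), $-\partial h/\partial t\le(4R'^2-t^2)^{-1/2}$. Integrating gives $30-\arcsin(R/(2R'))=e(R/R')$ degrees. ⋄

**Claim 12.** *For $1\le i<m$, the edge $v_iv_{i+1}$ subtends at $a$ an acute angle of at most $60+\Phi(|av_i|)-\Phi(|av_{i+1}|)$.*

*Proof.* Let $t=|av_i|$, $q=|av_{i+1}|$, and $s=|v_iv_{i+1}|$. Since $M$ is an MST, $s\le\min\{1,q\}$. In particular, the angle is acute.

- If $q\le1$, then $s\le q$ and (1) bound the angle by $\arccos(t/(2q))\le60-\kappa\ln t+\kappa\ln q\le60+\Phi(t)-\Phi(q)$.
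- If $q>1$ and $t\ge1$, then $s\le t$ and (1) bound it by $\arccos(q/(2t))\le60+\Phi(t)-\Phi(q)$.
- If $t<1<q$, Claim 11 bounds it by $h(1,q,s)+\Phi(t)$, and the previous calculation gives $h(1,q,s)\le60-\Phi(q)$. ⋄

The symmetric statement holds for angles subtended at $b$.

Let $C=\sum_i(180-\theta_i)$ be the total clockwise turning of the path. The lemma is equivalent to $C\le60m+E(\rho)+E(\rho')$, with the two stated refinements.

**Chord directions.** Parametrize the path as $\gamma:[0,m]\to\mathbb R^2$ with $\gamma(i)=v_i$. The path is simple, so the direction of $\gamma(t)-\gamma(s)$ has a continuous real-valued choice $\Theta(s,t)$ on the convex set $\{0\le s<t\le m\}$. Sliding a short chord along the path shows that
$$C=\Theta(0,1)-\Theta(m-1,m).$$

Place $a=(-d/2,0)$ and $b=(d/2,0)$. Let $x=\gamma(t_0)$ be the highest point of the path on the vertical axis, and let $\psi\in(-90,90)$ be the direction of $x-a$. No point of the path lies directly above $x$. Hence there are integers $k,k'$ such that
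$$\Theta(s,t_0)-360k\in(-90,270)\ \text{ for }s<t_0,\qquad\Theta(t_0,t)-360k'\in(-270,90)\ \text{ for }t>t_0.$$
In particular, $\Theta(0,t_0)=\psi+360k$ and $\Theta(t_0,m)=-\psi+360k'$.

The values of $\Theta$ for the directions in which the path enters and leaves $x$ differ by less than $180$. This implies $k'\ge k$. If both directions point strictly to the left, it implies $k'\ge k+1$.

**Splitting the path.** Call an edge $uv=v_iv_{i+1}$ through $x$ *forward* if $u$ lies in the closed left half-plane and $v$ in the closed right half-plane. Choose an edge $uv$ through $x$, forward if possible. Put $R=|au|$ and $R'=|bv|$.

Let $\Sigma_a$ be the sum of the angles subtended at $a$ by the edges after $v_1$ up to $u$. Let $\Sigma_b$ be the sum of the angles subtended at $b$ by the edges from $v$ up to $v_{m-1}$. If $uv$ is not an end edge, the bounds of Claim 12 telescope to
$$\Sigma_a+\Sigma_b\le60(m-3)+E(\rho)+E(\rho')-\Phi(R)-\Phi(R').\tag{5}$$
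If moreover $m=3$, both sums are zero.

Suppose that no edge through $x$ is forward. Then $uv$ is not an end edge, and the path enters and leaves $x$ heading strictly left. Passing through the chords $(0,t_0)$ and $(t_0,m)$, we get
$$C\le(\Sigma_a+90)+(2\psi-360)+(\Sigma_b+90)<\Sigma_a+\Sigma_b.$$
By (5), all claimed bounds hold.

Now let $uv$ be forward. By reversing and reflecting the path, we may assume $R\le R'$; in particular, $v\ne b$. Move the common end of the two chords from $x$ to $v$. Their values become $f+360k$ and $-g+360k'$, where $|f|<90$. Also $|g|<180$, because $uv$ subtends an acute angle at $b$.

If $v$ lies above the horizontal axis, then $f$ and $g$ are the angles of the triangle $avb$ at $a$ and $b$. Otherwise both are at most zero. In either case $f+g\le180-\angle avb$, where angles named by three points are unsigned. Therefore
$$C\le\Sigma_a+\Sigma_b+180-D,\qquad D=\angle avb-\angle uav,\tag{6}$$
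with $\angle uav=0$ if $u=a$.

**Case 1: $u=a$.** Here $R'\le|av|\le\min\{1,d\}$, so $D\ge60$. If $d>\tau$, then $D>72$, as in the proof of Lemma 3(2). Moreover, $\Sigma_a=0$ and $\Sigma_b\le60(m-2)+E(\rho')$. If $m=3$, then $\Sigma_b\le\arccos(\rho'/(2R'))\le60+e(\rho')$. All claimed bounds follow from (6).

**Case 2: $u\ne a$.** Put $q=|av|$ and $\lambda=|uv|$. We have $R\le R'\le q$ and $q-R\le\lambda\le\min\{1,q,d\}$. By Claim 11,
$$D=h(R',q,d)-h(R,q,\lambda)\ge-e(R/R')\ge-\Phi(R)-\Phi(R').$$
With (5) and (6), this proves the main bound. If $m=3$, then $R=\rho$ and $R'=\rho'\le1$. Thus $e(R/R')\le e(\rho)$, which proves the version with $e$.

It remains to gain $10$ when $d>\tau$. Let $s=\min\{q,\tau\}$, so that $s\ge\lambda$. We change the triangle in three steps:
$$(R,q,\lambda)\ \to\ (R,q,s)\ \to\ (R',q,s)\ \to\ (R',q,d).$$

- By (4), the first step increases $h$ by at least $(s-\lambda)/R$ radians.
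- By Claim 11, the second step decreases $h$ by at most $e(R/R')$ degrees.
- The third step increases $h$ by at least $2(\tau-s)/(\sqrt3\,s)$ radians. This is trivial if $s=\tau$. If $s=q<\tau$, then $R'$ is a shortest side throughout the step. The angle opposite $R'$ is then at most $60$, so $H\le\sqrt3\,q/2$.

If $R\le1$, the two increases total at least
$$(s-1)+\frac{2(\tau-s)}{\sqrt3\,s}$$
radians. For $s\le2/\sqrt3$ this is at least $\tau-1$. For $2/\sqrt3<s\le\tau$ it is at least $\tau-1-0.021\cdot0.018$. Both values exceed $0.175$ radians, which is more than $10$ degrees. Hence $D\ge10-e(R/R')$. This gives the gain in the main bound, and also in the version for $m=3$, where $R\le1$ always holds.

If $R>1$, then $s>1$. Since $1/R\ge1-\ln R$, the estimate for the first step falls short of $s-1$ by at most $(\tau-1)\ln R$ radians, which is less than $\Phi(R)$ degrees. The second step loses at most $\Phi(R')-\Phi(R)$. Hence $D\ge10-\Phi(R')$, and (5) and (6) complete the proof. ∎
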